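\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{res}{Result}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PK}{\mathrm{P}_{\mathcal K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dee}{\mathop{}\!\mathrm{d}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[Large-scale limits of the 1D Cucker--Smale model]{Large-scale limits of the one-dimensional Cucker--Smale model at fixed density}
\author{Claude}
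\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cucker--Smale model on the line when the number \(N\) of agents grows at fixed density and the range of communication stays fixed. For coupling of order \(1/N\), we justify the large-scale kinetic limit proposed by Cheng, Ha, Lee and Wang. For stronger coupling, up to and including a fixed one, we prove that the limit is the sticky particle solution of the pressureless Euler system. Both limits hold for all times.

For infinitely many agents with independent velocities and a protocol of order \(o(r^{-5/2})\), we show that the agents coarsen like the sticky gas. Their kinetic energy is asymptotic to \(ct^{-2/3}\), with an explicit constant that depends on neither the protocol nor the coupling. The exponent \(5/2\) cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}
We consider agents on the line whose positions \(x_i\) and velocities \(v_i\) obey the Cucker--Smale system \cite{CS},
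\begin{equation}\label{eq:CS}
\dot x_i=v_i,\qquad \dot v_i=\kappa\sum_{j}\phi(x_j-x_i)(v_j-v_i),\qquad x_i(0)=\bar x_i,\quad v_i(0)=\bar v_i .
\end{equation}
The index runs over \(\{1,\dots,N\}\) or over \(\Z\), and \(\kappa>0\) is the coupling strength. Throughout, the communication protocol \(\phi\ge0\) is even, continuous and not identically zero, and
\begin{equation}\label{eq:phi}
\phi^*(r)\coloneqq\sup_{s\ge r}\phi(s)\quad\text{is integrable on }(0,\infty).
\end{equation}
It need not be monotone, and it may have compact support or vanish near the origin. No collision rule is imposed, so agents may pass through each other.

Our question is what \eqref{eq:CS} looks like from far away when the initial distances between neighbors are of order one. Each agent then starts out communicating mainly with a few others, and no law of large numbers averages the force.

\subsection{Macroscopic descriptions}
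Two lines of earlier work suggest what the answer should be.

\subsubsection{Mean-field and large-scale limits}
In the mean-field regime one takes \(\kappa\sim1/N\) and keeps the agents in a region of bounded size. This gives a kinetic equation with a nonlocal force \cite{HT,HL}. Pressureless Euler systems have been derived from such kinetic models \cite{KV,FK}, and from mean-field particle systems \cite{CC}, for as long as the limit is smooth. Leslie and Tan \cite{LT} go past singularities on the line, starting from mean-field agents which are made to stick together by a collision rule.

Cheng, Ha, Lee and Wang \cite{CHLW} proposed instead to keep the density fixed. On the line, this means observing \(N\) agents at distances and times of order \(N\), through the measure
\begin{equation}\label{eq:emp}
f^N_t=\frac1N\sum_{i=1}^N\delta_{(x_i(Nt)/N,\;v_i(Nt))}.
\end{equation}
For \(N\kappa\|\phi\|_{L^1(\R)}\to\gamma\), they formally derive the spatially local equation
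\begin{equation}\label{eq:kin}
\partial_tf+v\,\partial_xf=\gamma\,\partial_v\big((\rho v-q)f\big),\qquad \rho=\int f\dee v,\quad q=\int vf\dee v .
\end{equation}
They develop a well-posedness theory for it in every dimension, and leave the justification of the limit open. A fixed coupling corresponds to \(\gamma=\infty\) and is a hydrodynamic limit in the usual sense. We are not aware of any rigorous result for it.

\subsubsection{The sticky gas}
In the sticky gas, particles move freely and merge on contact, conserving momentum. Its continuum version is the pressureless Euler system
\begin{equation}\label{eq:PE}
\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_t(\rho u)+\partial_x(\rho u^2)=0,
\end{equation}
see \cite{ERS,BG,NS}. For independent initial velocities, the clusters have size of order \(t^{2/3}\) and the kinetic energy decays like \(t^{-2/3}\) \cite{CPY,MP,FMP}. Ben-Naim, Chen, Doolen and Redner \cite{BCDR} argued, with numerical support, that these asymptotics are shared by one-dimensional inelastic gases whatever their degree of inelasticity. Jabin and Rey \cite{JR} derived \eqref{eq:PE} from a kinetic model of such a gas. The system \eqref{eq:CS} also conserves momentum and dissipates energy, so one may ask whether it belongs to the same universality class. Infinite Cucker--Smale dynamics were constructed in \cite{BM}, but we know of no earlier determination of their cooling law.

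\subsection{The aim of this paper}
We answer these questions on the line. We first describe the tools that we borrow.

\subsubsection{Gradient flows for alignment on the line}
In one dimension, \eqref{eq:CS} can be integrated once in time \cite{HPZ,HKPZ}. We use Galtung's formulation \cite{G} of the resulting equation as the \(L^2\)-gradient flow of a convex functional; see \cite{PP} for a related structure. Agueh, Carlier and Illner \cite{ACI} found the corresponding first integral of \eqref{eq:kin}, and Agueh and Carlier \cite{AC} used it to construct global generalized solutions. Natile and Savar\'e \cite{NS} showed that sticky dynamics is a gradient flow constrained to the cone of nondecreasing functions.

We therefore compare two convex gradient flows. For random data we do so in the \(L^2\)-space of the underlying probability space, as is customary in stochastic homogenization. The main difficulty is that the agents neither stay ordered nor collapse to points. Lemma \ref{lem:constraint} shows that the cost of crossing can replace the ordering constraint, and Lemma \ref{lem:recovery} bounds the cost of forming a dense cluster.

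\subsubsection{Aim and main results}
Section \ref{s:finite} rewrites the finite system, and Section \ref{s:aux} recalls the known results that we need. The comparison with the sticky gas is proved in Section \ref{s:stat}. We apply the gradient flow structure to finitely many agents in Section \ref{s:limits} and to random data in Section \ref{s:random}. Here are the results in informal terms.

\begin{res}[Kinetic limit]
If \(N\kappa\|\phi\|_{L^1}\to\gamma<\infty\), then \(f^N_t\) converges for all times. The limit coincides with the regular solution of \eqref{eq:kin} for as long as that solution exists.
\end{res}
This settles the problem of \cite{CHLW} in one dimension. The data need only converge in the quadratic Wasserstein distance, to a measure whose spatial marginal has no atoms. The precise statement is Theorem \ref{thm:kinetic}.

\begin{res}[Hydrodynamic limit]
If \(\kappa\) is bounded, \(N\kappa\to\infty\) and \(\phi(r)=o(r^{-2})\), then \(f^N_t\) converges to the sticky solution of \eqref{eq:PE}.
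\end{res}
In particular this covers a fixed system with no small parameter. The limit holds after mass has concentrated, and the initial velocities need not be locally aligned. See Theorem \ref{thm:euler}, and Remark \ref{rem:sharp} for the sharpness of the tail condition.

\begin{res}[Coarsening]
For independent velocities and \(\phi(r)=o(r^{-5/2})\), each agent stays within \(o(t^{2/3})\) of the corresponding sticky particle in mean square. The kinetic energy has the same asymptotics as for the sticky gas, including the constant.
\end{res}
This is the universality predicted in \cite{BCDR}, proved here for the friction law \eqref{eq:CS} in place of hard collisions. The details are in Theorem \ref{thm:coarse}.

\begin{res}[Longer tails]
If \(\phi(r)\) behaves like \(r^{-1-\alpha}\) with \(1<\alpha<3/2\), then the kinetic energy decays at the faster rate \(t^{-1/\alpha}\), and the displacements are asymptotically Gaussian.
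\end{res}
This is Theorem \ref{thm:tails}. For the classical protocol \((1+r^2)^{-\beta}\), Results 3 and 4 locate a transition at \(\beta=5/4\).

We do not treat random data at \(\alpha=3/2\) or for \(\alpha\le1\). The first integral is special to the line, and the problem of \cite{CHLW} in higher dimensions is not addressed here.

\section{Motivation in the finite case}\label{s:finite}
Let \(\Phi(r)=\int_0^r\phi\). Each term of the force in \eqref{eq:CS} is a time derivative, so the finite system is equivalent to
\begin{equation}\label{eq:first}
\dot x_i=\bar v_i+\kappa\sum_j\big[\Phi(x_j-x_i)-\Phi(\bar x_j-\bar x_i)\big].
\end{equation}
This is the gradient flow of
\begin{equation}\label{eq:finpot}
\kappa\sum_{i<j}B(x_j-x_i,\bar x_j-\bar x_i)-\sum_i\bar v_i(x_i-\bar x_i),\qquad B(r,s)\coloneqq\int_s^r(r-z)\phi(z)\dee z .
\end{equation}
Since \(\partial_r^2B=\phi(r)\ge0\), the potential is convex and solutions are unique. They are global, because the velocities stay between \(\min\bar v_i\) and \(\max\bar v_i\). The pair potential \(B\) vanishes to second order at the initial distance, which will allow us to sum over infinitely many agents. Its definition gives the following bounds directly.

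\begin{lem}\label{lem:B}
For \(r\in\R\) and \(s>0\):
\begin{enumerate}[label={\upshape(\alph*)}]
\item \(\Phi(s)\,(-r)_+\le B(r,s)\le\|\phi\|_{L^1}|r-s|\).
\item If \(r,s\ge b\ge0\), then \(B(r,s)\le\min\big\{|r-s|\int_b^\infty\phi,\ \tfrac12(r-s)^2\phi^*(b)\big\}\).
\end{enumerate}
\end{lem}

The thresholds in our results can be anticipated from \eqref{eq:finpot}; this count is not used in the proofs. For a tail \(r^{-1-\alpha}\) with \(\alpha<2\), compressing \(n\) neighbors by a fixed factor costs about \(n^{2-\alpha}\) per agent. The linear term gains about \(n\) per agent for a macroscopic velocity profile, and about \(\sqrt n\) for independent velocities. Compression is thus negligible when \(\alpha>1\) and \(\alpha>3/2\), respectively.

\section{Auxiliary results}\label{s:aux}
We write \(\ip{\cdot}{\cdot}\) and \(\|\cdot\|\) for the inner product and norm of the \(L^2\)-space in use, and \(\|\cdot\|_p\) for its \(L^p\)-norm. The quadratic Wasserstein distance is \(W_2\).

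\subsection{Some results on gradient flows}
We use the following case of \cite[Th\'eor\`emes 3.1 and 3.2]{Br}.

\begin{prp}\label{prp:brezis}
Let \(\cV\) be a continuous convex function on a Hilbert space. For every initial point there is a Lipschitz curve \(Y\) with \(-\dot Y\in\partial\cV(Y)\) almost everywhere. On each interval \([0,T]\) it is unique among absolutely continuous curves. It has a right derivative \(V(t)\in-\partial\cV(Y(t))\) for every \(t\ge0\), the norm \(\|V(t)\|\) is nonincreasing, and
\[
\cV(Y(0))-\cV(Y(t))=\int_0^t\|V(r)\|^2\dee r .
\]
\end{prp}

\subsection{Some results on sticky dynamics}
Let \(\PK\) be the projection onto the cone of nondecreasing functions in \(L^2(0,1)\). The next statement is contained in \cite[Theorems 2.6 and 3.1]{NS}.

\begin{prp}\label{prp:NS}
For \(h\in L^2(0,1)\), the function \(\PK h\) is the derivative of the greatest convex minorant of the primitive of \(h\).

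Let \(\rho_0\) be a probability measure with finite second moment and quantile function \(\bar X\). Let \(u_0\in L^2(\rho_0)\), and put \(\bar V=u_0\circ\bar X\). The sticky solution \((\rho_t,u_t)\) of \eqref{eq:PE} with these data has the quantile function \(X_t=\PK(\bar X+t\bar V)\). For almost every \(t\), the velocity \(\dot X_t=u_t\circ X_t\) is the orthogonal projection of \(\bar V\) onto the functions that are constant on each interval where \(X_t\) is constant.
\end{prp}

In particular, \(\ip{\bar V}{\dot X_t}=\|\dot X_t\|^2\), and so
\begin{equation}\label{eq:NSaction}
\ip{\bar V}{X_T-\bar X}=\int_0^T\|\dot X_t\|^2\dee t .
\end{equation}

\subsection{Some results from probability}
Let \((\bar v_i)_{i\in\Z}\) be independent, identically distributed and centered, with finite moments of all orders. The inequalities of Marcinkiewicz--Zygmund and Doob give, for \(2\le p<\infty\) and \(m\ge1\),
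\begin{equation}\label{eq:MZ}
\Big\|\sum_jw_j\bar v_j\Big\|_p\le C_p\Big(\sum_jw_j^2\Big)^{1/2},\qquad
\|G_m\|_p\le C_p\sqrt m,\qquad G_m\coloneqq\max_{-m\le a\le b\le m}\Big|\sum_{l=a}^b\bar v_l\Big| .
\end{equation}

Let \(\mathsf b\) be a two-sided standard Brownian motion. The function \(m^2+\mathsf b(m)\) has an almost surely unique minimizer \(\zeta\). Its law is Chernoff's distribution, which is continuous and symmetric, with \(\E\zeta^2=0.26355\ldots\), see \cite{GW}.

We also use the argmin theorem \cite[Theorem 2.7]{KP}. Suppose processes on \(\R\) converge in law, uniformly on compact sets, to a continuous process which tends to \(+\infty\) at infinity and has a unique minimizer. If their minimizers are tight, then these converge in law to the minimizer of the limit.

\section{Stationary solutions of the Cucker--Smale system}\label{s:stat}
In this section we absorb \(\kappa\) into \(\phi\). Let \((\Omega,\P)\) be a probability space with an invertible measure-preserving map \(\tau\). For a random variable \(Z\) we write \(Z_i=Z\circ\tau^i\), so that \(Z_0=Z\). The data are a velocity \(\bar v\in L^2(\Omega)\) and a gap \(g\) with
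\[
0<g_-\le g\le g_+<\infty,\qquad \ell\coloneqq\E g .
\]
The initial positions are given by \(\bar x_0=0\) and \(\bar x_{i+1}-\bar x_i=g_i\). A displacement \(Y\in L^2(\Omega)\) defines the configuration \(x_i=\bar x_i+Y_i\). It satisfies
\[
(x_j-x_0)\circ\tau^i=x_{i+j}-x_i,\qquad \E(x_j-x_0)=\ell j .
\]
Periodic configurations are the special case \(\Omega=\Z/N\Z\) with the uniform measure.

\subsection{The functional and its gradient flow}
Define
\[
\cW(Y)=\sum_{j\ge1}\E\,B(x_j-x_0,\bar x_j),\qquad F(Y)=\sum_{j\ne0}\big[\Phi(\bar x_j)-\Phi(x_j-x_0)\big].
\]

\begin{prp}\label{prp:flow}
The functional \(\cW\) is convex and continuous on \(L^2(\Omega)\), with G\^ateaux derivative \(F\). There is a unique \(Y\in H^1_{\mathrm{loc}}([0,\infty);L^2(\Omega))\) such that \(x_i(t)=\bar x_i+Y_i(t)\) solves \eqref{eq:CS} almost surely, and uniqueness also holds on bounded time intervals. Its velocity is \(V=\bar v-F(Y)\). The norm \(\|V(t)\|\) is nonincreasing, and
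\begin{equation}\label{eq:action}
\cA(t)\coloneqq\int_0^t\|V(r)\|^2\dee r=\ip{\bar v}{Y(t)}-\cW(Y(t)).
\end{equation}
\end{prp}

\begin{proof}
Let \(c=g_-/4\). If \(|Y_0|,|Y_j|\le c|j|\), then every point between \(\bar x_j\) and \(x_j-x_0\) has modulus at least \(2c|j|\). Hence the series for \(F(Y)\) is dominated term by term by
\[
\sum_{j\neq0}\Big[\phi^*(2c|j|)\big(|Y_0|+|Y_j|\big)+\|\phi\|_{L^1}\big(\one_{|Y_0|>c|j|}+\one_{|Y_j|>c|j|}\big)\Big].
\]
This sum has \(L^2\)-norm at most \(C\|Y\|\). Indeed, we have \eqref{eq:phi}, the bound \(\sum_{j\ne0}\one_{|Y_0|>c|j|}\le2|Y_0|/c\), and
\[
\E\Big(\sum_{j\ne0}\one_{|Y_j|>c|j|}\Big)^2\le\sum_{j\ne0}4|j|\,\P(|Y|>c|j|)\le C\|Y\|^2 .
\]
The dominating sum increases with \(|Y|\), so \(F\) is continuous along lines. Differentiating \(\cW\) term by term, and composing the terms which contain \(Z_j\) with \(\tau^{-j}\), we find
\[
\cW(Y+Z)-\cW(Y)=\int_0^1\ip{F(Y+sZ)}{Z}\dee s .
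\]
As \(\cW(0)=0\) and \(B\) is convex in its first argument, the first assertion follows.

Now let \(Y\in H^1(0,T;L^2(\Omega))\) with \(Y(0)=0\). Since \(\sup_{t\le T}|Y(t)|\) is square integrable, almost surely \(|Y_0|,|Y_j|\le c|j|\) on \([0,T]\) for all large \(|j|\). For such \(j\) we have \(\phi(x_j-x_0)\le\phi^*(2c|j|)\). Thus the force in \eqref{eq:CS} converges absolutely in \(L^1(0,T)\), almost surely, and may be integrated term by term. It follows that \eqref{eq:CS} is equivalent to \(\dot Y=\bar v-F(Y)\). We conclude by applying Proposition \ref{prp:brezis} to \(\cW-\ip{\bar v}{\cdot}\).
\end{proof}

We record three consequences. The first is convexity of \(\cW-\ip{\bar v}{\cdot}\) at \(Y(t)\), valid for every \(Z\in L^2(\Omega)\):
\begin{equation}\label{eq:basic}
\cA(t)\ge\ip{\bar v}{Z}-\cW(Z)+\ip{V(t)}{Y(t)-Z},\qquad t\|V(t)\|^2\le\cA(t),\qquad \|Y(t)\|^2\le t\cA(t).
\end{equation}

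\subsection{The sticky gas with the same data}
Let \(A_t\colon\Z\to\R\) be defined by \(A_t(0)=0\) and \(A_t(k+1)-A_t(k)=\bar x_k+t\bar v_k\). By the maximal ergodic theorem, the variable
\[
v^*=\sup_{a\le0\le b}\frac{1}{b-a+1}\Big|\sum_{l=a}^b\bar v_l\Big|
\]
belongs to \(L^p\) whenever \(\bar v\) does and \(p>1\). Hence \(A_t\) grows quadratically, and it has a greatest convex minorant with finite linear pieces. The position \(s_i(t)\) of the \(i\)th sticky particle is the slope of this minorant on \([i,i+1]\), see \cite{MP,ERS}. By the max--min formula of isotonic regression \cite{BBBB},
\begin{equation}\label{eq:maxmin}
s_i(t)=\max_{a\le i}\,\min_{b\ge i}\,\frac1{b-a+1}\sum_{l=a}^b(\bar x_l+t\bar v_l).
\end{equation}
We put \(S(t)=s_0(t)\), so that \(s_i=\bar x_i+S_i\).

A \emph{cluster} is a maximal interval \([a,b]\subset\Z\) on which \(s_i(t)\) is constant. On it, \(s_i(t)\) is the average of \(\bar x_l+t\bar v_l\). For \(k\) in this cluster, let \(U_k(t)\) be the average of \(\bar v_l\) over the cluster, and set
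\[
\xi_k=\bar v_k-U_k,\qquad \Xi_k=\sum_{l=a}^k\xi_l .
\]
Then \(\Xi\) vanishes at the last index of each cluster, and \(\xi_k=\Xi_k-\Xi_{k-1}\).

\begin{lem}[Properties of the sticky gas]\label{lem:sticky}
The curve \(S\) is Lipschitz in \(L^2(\Omega)\), with \(\dot S=U\) for almost every \(t\). If \(k\) is the \(p\)th index of a cluster of size \(R\), then
\begin{equation}\label{eq:Xi}
t\,\Xi_k\ge\tfrac12g_-\,p(R-p)\ge0 .
\end{equation}
Suppose that \(\Xi(t)\in L^2(\Omega)\) for all \(t>0\). Then, for \(Z\in L^2(\Omega)\) and \(z_i=\bar x_i+Z_i\),
\begin{equation}\label{eq:normal}
\ip{\xi}{Z-S}=-\E\big[\Xi_0(z_1-z_0)\big].
\end{equation}
Moreover,
\begin{equation}\label{eq:Saction}
\cA_S(t)\coloneqq\int_0^t\|U(r)\|^2\dee r=\ip{\bar v}{S(t)},\qquad \|S(t)\|^2=2\int_0^tr\|U(r)\|^2\dee r,
\end{equation}
and \(t\|U(t)\|^2\le\cA_S(t)\) for almost every \(t\).
\end{lem}

\begin{proof}
By \eqref{eq:maxmin}, \(t\mapsto S(t)\) is almost surely Lipschitz with constant \(v^*\), and \(S(0)=0\). At each time it equals one of countably many affine functions, namely the average over the current cluster of \(0\). Its derivative therefore equals the slope \(U(t)\) of that function for almost every \(t\).

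For \(k\) in a cluster \([a,b]\), let \(\Theta_k=\sum_{l=a}^k(\bar x_l+t\bar v_l-s_l)\). This is the height of \(A_t\) above its minorant at \(k+1\), so \(\Theta_k\ge0\). A direct computation gives
\[
t\,\Xi_k-\Theta_k=\frac1R\sum_{a\le l\le k<l'\le b}(\bar x_{l'}-\bar x_l)\ge\tfrac12g_-\,p(R-p).
\]
This proves \eqref{eq:Xi}, and also \(0\le\Theta\le t\,\Xi\).

By stationarity, \(\ip{\xi}{Z}=-\E[\Xi_0(Z_1-Z_0)]\). Since \(\Xi_0(s_1-s_0)=0\), we obtain \eqref{eq:normal}. Since \(\Xi_0(U_1-U_0)=0\), we obtain \(\ip{\xi}{U}=0\), that is, \(\ip{\bar v}{U}=\|U\|^2\). In the same way, \(t\bar v-S=\Theta_0-\Theta_{-1}\) gives \(\ip{S}{U}=t\ip{\bar v}{U}=t\|U\|^2\). Integration in time yields \eqref{eq:Saction}.

Finally, \eqref{eq:normal} shows that \(\ip{\xi(t)}{S(t')-S(t)}\le0\) for all \(t,t'\). Since \(\dot S=\bar v-\xi\), the function \(t\mapsto\|S(t+h)-S(t)\|\) is nonincreasing for each \(h>0\). Hence \(\|U\|\) is nonincreasing outside a null set, which gives the last claim.
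\end{proof}

\subsection{Comparison of the two flows}
Fix an integer \(j_0\ge1\) such that \(\lambda\coloneqq\Phi(g_-j_0)>0\). By Lemma \ref{lem:B}(a), the functional controls the inversions of a configuration:
\begin{equation}\label{eq:I}
\cW(Y)\ge\lambda I(Y),\qquad I(Y)\coloneqq\sum_{j\ge j_0}\E(x_0-x_j)_+ .
\end{equation}

\begin{lem}\label{lem:incr}
For \(Y\in L^2(\Omega)\) and integers \(K\ge j_0\) and \(0\le l\le2K\), we have \(\E|x_l-x_0|\le8\ell K+4I(Y)/K\).
\end{lem}
\begin{proof}
For \(k\ge0\) we have \(\E|x_k-x_0|=\ell k+2\E(x_0-x_k)_+\). If \(3K<k\le4K\), the triangle inequality through \(x_k\) and stationarity give
\[
\E|x_l-x_0|\le8\ell K+2\E(x_0-x_k)_++2\E(x_0-x_{k-l})_+ .
\]
Both \(k\) and \(k-l\) exceed \(j_0\). Now average over \(k\).
\end{proof}

For an ordered configuration, the right-hand side of \eqref{eq:normal} is nonpositive. The next lemma is a substitute that holds for every configuration.

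\begin{lem}[Approximate constraint]\label{lem:constraint}
Let \(0\le\Xi\in L^2(\Omega)\) and \(\xi=\Xi_0-\Xi_{-1}\). Let \(K\ge j_0\) be an integer, \(0<M\le\lambda K/8\) and \(H=\lambda K^2/2\). Then, for every \(Y\in L^2(\Omega)\),
\[
-\E\big[\Xi_0(x_1-x_0)\big]\le\cW(Y)+8\ell MK+2\big(g_+K+\|Y\|\big)\Big(\|\xi\one_{|\xi|>M}\|+\|\Xi\one_{\Xi>H}\|\Big).
\]
\end{lem}
\begin{proof}
Put \(D^l=x_l-x_0\). For \(k\ge1\),
\[
-(x_1-x_0)=-\frac{D^k}{k}+\frac1k\sum_{l=0}^{k-1}\big(D^l\circ\tau-D^l\big).
\]
We multiply by \(\Xi_0\) and use \(\E[\Xi_0(D^l\circ\tau-D^l)]=-\E[\xi D^l]\). Averaging over \(K<k\le2K\) gives
\[
-\E\big[\Xi_0(x_1-x_0)\big]\le\frac1{K^2}\sum_{k=K+1}^{2K}\E\big[\Xi_0(x_0-x_k)_+\big]+\max_{0\le l<2K}\E|\xi D^l| .
\]
Split the first term according to whether \(\Xi_0\le H\). Since \((x_0-x_k)_+\le|Y_k-Y_0|\), it is at most
\[
\tfrac\lambda2I(Y)+2\|Y\|\,\|\Xi\one_{\Xi>H}\| .
\]
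Split the second term according to whether \(|\xi|\le M\). By Lemma \ref{lem:incr}, it is at most
\[
8\ell MK+\tfrac\lambda2I(Y)+2\big(g_+K+\|Y\|\big)\|\xi\one_{|\xi|>M}\| .
\]
Add the two bounds and use \eqref{eq:I}.
\end{proof}

In the other direction, an ordered configuration has small cost once its clusters are slightly opened.

\begin{lem}[Cost of clusters]\label{lem:recovery}
Suppose that \(z_i=\bar x_i+Z_i\) is nondecreasing in \(i\), that \(\|Z\|\le n\), and that \(0<\eta<1\). Then
\[
\cW((1-\eta)Z)\le\Lambda_\eta(n)\coloneqq\sum_{j\ge1}\min\Big\{2\ell j\int_{\eta g_-j}^\infty\phi,\ \ 2n^2\phi^*(\eta g_-j)\Big\}.
\]
If \(\phi(r)=o(r^{-1-\alpha})\) with \(0<\alpha<2\), then \(\Lambda_\eta(n)=o(n^{2-\alpha})\) as \(n\to\infty\), for fixed \(\eta\), \(\ell\) and \(g_-\).
\end{lem}
\begin{proof}
The new distance between agents \(0\) and \(j\) is \(\eta\bar x_j+(1-\eta)(z_j-z_0)\). Like \(\bar x_j\), it is at least \(\eta g_-j\), and the two differ by at most \(|Z_j-Z_0|\). We have
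\[
\E|Z_j-Z_0|\le\E(z_j-z_0)+\E\bar x_j=2\ell j,\qquad \E(Z_j-Z_0)^2\le4n^2 .
\]
The bound now follows from Lemma \ref{lem:B}(b). For the last claim, use the first entry of the minimum for \(j\le n\) and the second for \(j>n\).
\end{proof}

\begin{prp}[Comparison]\label{prp:compare}
Suppose that \(\Xi(t)\in L^2(\Omega)\) for all \(t>0\). Let \(T,a>0\) and \(0<\eta<1\), and assume that for \(0<t\le T\)
\begin{enumerate}[label={\upshape(\roman*)}]
\item \(\cA_S(t)\le a\),
\item \(\cW((1-\eta)S(t))\le\eta a\),
\item \(-\E[\Xi_0(t)(x_1(t)-x_0(t))]\le\cW(Y(t))+\eta a\).
\end{enumerate}
Then, for \(0\le t\le T\),
\[
\|Y(t)-S(t)\|^2\le11\,\eta at,\qquad |\cA(t)-\cA_S(t)|\le13\sqrt\eta\,a .
\]
\end{prp}
\begin{proof}
We argue for almost every \(t\); the conclusions extend by continuity. By (i), \(\|U\|^2\le a/t\) and \(\|S\|^2\le at\). By \eqref{eq:normal}, assumption (iii) reads
\begin{equation}\label{eq:iii}
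\ip{\xi}{Y-S}\le\cW(Y)+\eta a .
\end{equation}
Inserting \(\bar v=\xi+U\) in \eqref{eq:action}, we get
\begin{equation}\label{eq:upper}
\cA=\cA_S+\ip{\xi}{Y-S}-\cW(Y)+\ip{U}{Y-S}\le\cA_S+\eta a+\sqrt{a/t}\,\|Y-S\| .
\end{equation}
Since \(\|Y\|^2\le t\cA\), this gives \(\cA\le3a+\sqrt{a\cA}\). Hence \(\cA\le6a\) and \(\|V\|^2\le6a/t\).

Let \(Z=(1-\eta)S\). We have \(\dot Y-\dot S=\xi-F(Y)\) and \(F(Y)=\bar v-V\). By \eqref{eq:iii}, convexity and (ii),
\begin{align*}
\frac12\frac{\dee}{\dee t}\|Y-S\|^2
&=\ip{\xi}{Y-S}+\ip{F(Y)}{Z-Y}+\eta\ip{\bar v-V}{S}\\
&\le\eta a+\cW(Z)+\eta\cA_S+\eta\|V\|\,\|S\|\le(3+\sqrt6)\,\eta a .
\end{align*}
This proves the first estimate. Then \eqref{eq:upper} gives \(\cA\le\cA_S+5\sqrt\eta\,a\). Finally, \eqref{eq:basic} with the same \(Z\) gives
\[
\cA\ge(1-\eta)\cA_S-\eta a-\sqrt{6a/t}\,\big(\sqrt{11\eta at}+\eta\sqrt{at}\big)\ge\cA_S-13\sqrt\eta\,a . \qedhere
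\]
\end{proof}

\section{From gradient flows to large-scale limits}\label{s:limits}
We return to \(N\) agents, with coupling \(\kappa=\kappa_N\). Let \(f^N_t\) be given by \eqref{eq:emp}, and let \(\rho^N_t\) be its spatial marginal.

\subsection{The kinetic equation}
We call a nonnegative solution of \eqref{eq:kin} on \([0,T]\) \emph{regular} if it belongs to \(W^{1,\infty}([0,T]\times\R^2)\) and its support is bounded in \(v\). Such solutions are constructed in \cite[Section 3]{CHLW}.

\begin{thm}\label{thm:kinetic}
Suppose that \(N\kappa_N\|\phi\|_{L^1}\to\gamma\in[0,\infty)\) and \(W_2(f^N_0,f_0)\to0\). Here \(f_0\) is a probability measure on \(\R^2\) with finite second moment whose spatial marginal has no atoms. Then there are probability measures \(f_t\) with spatial marginals \(\rho_t\), depending only on \(f_0\) and \(\gamma\), such that for every \(T>0\)
\begin{equation}\label{eq:conv}
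\sup_{t\le T}W_2(\rho^N_t,\rho_t)\to0,\qquad \int_0^TW_2(f^N_t,f_t)^2\dee t\to0 .
\end{equation}
Moreover, \(W_2(f^N_t,f_t)\to0\) at every time at which \(\rho_t\) has no atoms. If \eqref{eq:kin} has a regular solution on \([0,T]\) with initial value \(f_0\), then it equals \(f_t\) there.
\end{thm}

\begin{proof}
Equip \(\R^2\times(0,1)\) with the product of \(f_0\) and Lebesgue measure, and let \((\bar X,\bar V)\) be the first two coordinates. On this space we can choose \((\bar X^N,\bar V^N)\) with law \(f^N_0\) that converge to \((\bar X,\bar V)\) in \(L^2\). Let \((X^N_t,V^N_t)\) be the rescaled trajectory of an agent with initial state \((\bar X^N,\bar V^N)\); its law is \(f^N_t\). A prime will denote an independent copy, and \(\E'\) the expectation over that copy.

Put \(h_N(r)=N\kappa_N\Phi(Nr)\) and \(h(r)=\frac\gamma2\sgn r\). Then \eqref{eq:first} becomes
\begin{equation}\label{eq:VN}
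V^N_t=\Psi^N-\E'h_N\big(X^N_t-(X^N_t)'\big),\qquad \Psi^N=\bar V^N+\E'h_N\big(\bar X^N-(\bar X^N)'\big).
\end{equation}
Thus \(X^N\) is the gradient flow of \(\cW_N-\ip{\Psi^N}{\cdot}\), where \(\cW_N(X)=\frac12\E\E'\int_0^{X-X'}h_N\).

The functions \(h_N\) are uniformly bounded, and they converge to \(h\) uniformly outside every neighborhood of \(0\). Since \(\bar X\neq\bar X'\) almost surely, \(\Psi^N\to\Psi\coloneqq\bar V+\E'h(\bar X-\bar X')\) in \(L^2\). Also, for some \(\eps_N\to0\),
\[
|\cW_N(X)-\cW_\infty(X)|\le\eps_N(1+\|X\|),\qquad \cW_\infty(X)\coloneqq\tfrac\gamma4\,\E\E'|X-X'| .
\]
Let \(X_t\) be the gradient flow of \(\cW_\infty-\ip{\Psi}{\cdot}\) starting from \(\bar X\). Let \(V_t\) be its right derivative, and let \(f_t\) be the law of \((X_t,V_t)\). Adding the two subgradient inequalities, we obtain
\[
\frac12\frac{\dee}{\dee t}\|X^N-X\|^2\le\|\Psi^N-\Psi\|\,\|X^N-X\|+\eps_N\big(2+\|X^N\|+\|X\|\big).
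\]
The curves are uniformly Lipschitz, since \(\|V^N_t\|\le\|\bar V^N\|\). Hence \(X^N\to X\) in \(C([0,T];L^2)\), and \(V^N\to V\) weakly in \(L^2(0,T;L^2)\). The energy identity of Proposition \ref{prp:brezis} gives
\[
\int_0^T\|V^N_t\|^2\dee t=\Big[\ip{\Psi^N}{X^N_t}-\cW_N(X^N_t)\Big]_{t=0}^{t=T}\longrightarrow\int_0^T\|V_t\|^2\dee t .
\]
So the convergence of the velocities is strong, and \eqref{eq:conv} follows.

If \(\rho_t\) has no atoms, then \(\cW_\infty\) is G\^ateaux differentiable at \(X_t\), and \(V_t=\Psi-\E'h(X_t-X_t')\). By bounded convergence in \eqref{eq:VN}, \(V^N_t\to V_t\) in \(L^2\).

Finally, consider a regular solution. Its moments \(\tilde\rho,\tilde q\) are bounded and Lipschitz. It is therefore the law of the characteristics \((\tilde X_t,\tilde V_t)\) that start from \((\bar X,\bar V)\) and have acceleration \(-\gamma(\tilde\rho\tilde V-\tilde q)\). The function \(m(t,x)=\int_{-\infty}^x\tilde\rho\) is \(C^1\), with \(\partial_xm=\tilde\rho\) and \(\partial_tm=-\tilde q\). Hence \(\tilde V_t+\gamma m(t,\tilde X_t)\) is constant in time; this is the first integral of \cite{ACI}. Since \(\E'h(\tilde X_t-\tilde X_t')=\gamma(m(t,\tilde X_t)-\frac12)\), the curve \(\tilde X\) is a gradient flow of \(\cW_\infty-\ip{\Psi}{\cdot}\). By uniqueness, \(\tilde X=X\). Both velocities are then given by the same formula, so \(\tilde V=V\).
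\end{proof}

\subsection{The pressureless Euler system}
We now let \(\gamma\) be infinite.

\begin{thm}\label{thm:euler}
Suppose that \(\phi(r)=o(r^{-2})\) as \(r\to\infty\), that \(\sup_N\kappa_N<\infty\), and that \(N\kappa_N\to\infty\). Assume that, for constants \(g_-,L>0\) independent of \(N\),
\[
\bar x_{i+1}-\bar x_i\ge g_-,\qquad|\bar x_i|\le LN,\qquad|\bar v_i|\le L,
\]
and that \(f^N_0\to f_0\) weakly. Let \((\rho_t,u_t)\) be the sticky solution of \eqref{eq:PE} with data \(\rho_0=\int f_0\dee v\) and \(\rho_0u_0=\int vf_0\dee v\). Then \eqref{eq:conv} holds for every \(T>0\), with \(f_t=\rho_t(\dee x)\,\delta_{u_t(x)}(\dee v)\).
\end{thm}

\begin{proof}
For \(m\in(0,1)\), put \(X^N_t(m)=x_{\lceil Nm\rceil}(Nt)/N\) and \(V^N_t(m)=v_{\lceil Nm\rceil}(Nt)\). Write \(\bar X^N,\bar V^N\) for their initial values, and let \(\hat X^N_t=\PK(\bar X^N+t\bar V^N)\).

\emph{Step 1: A periodic extension.} Up to time \(NT\), the agents stay in \([-D,D]\), where \(D=LN(1+T)\). So do the sticky particles, whose positions are the values of \(N\hat X^N_t\). Repeat the initial data with spatial period \(6D\). Replace \(\phi\) by \(\kappa_N\chi\phi\), where \(0\le\chi\le1\) is continuous and even, equals \(1\) on \([-2D,2D]\), and vanishes outside \([-3D,3D]\).

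Different copies then stay at distance at least \(4D\) and do not interact. Up to time \(NT\), the two flows of Section \ref{s:stat} on \(\Omega=\Z/N\Z\) are therefore the periodic extensions of the finite ones. For large \(N\), the lower gap bound is still \(g_-\), the mean gap \(\ell=6L(1+T)\) does not depend on \(N\), and \(\lambda=\kappa_N\Phi(g_-j_0)\) with \(j_0\) fixed.

\emph{Step 2: Comparison.} Fix \(\eta\in(0,1)\). We apply Proposition \ref{prp:compare} on \([0,NT]\), with \(a=L^2NT\). Condition (i) holds because \(|U|\le L\). Since \(\|S\|\le LNT\) and \(\kappa_N\) is bounded, Lemma \ref{lem:recovery} with \(\alpha=1\) gives (ii) for large \(N\).

For (iii), note that \(|\xi|\le2L\) and \(\Xi\le2LN\). In Lemma \ref{lem:constraint} take
\[
M=2L,\qquad K=\big\lceil2\sqrt{LN/\lambda}\,\big\rceil .
\]
These are admissible for large \(N\), since \(K\to\infty\) and \(\lambda K\ge2\sqrt{LN\lambda}\to\infty\). Both tail terms vanish. The remaining error \(8\ell MK\) is \(o(N)\), because \(N\kappa_N\to\infty\). Thus (iii) holds for large \(N\). As \(\eta\) is arbitrary, rescaling gives
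\begin{equation}\label{eq:close}
\sup_{t\le T}\|X^N_t-\hat X^N_t\|\to0,\qquad \int_0^T\|V^N_t\|^2\dee t-\ip{\bar V^N}{\hat X^N_T-\bar X^N}\to0 .
\end{equation}

\emph{Step 3: The limit.} Let \(\bar X,\bar V,X_t\) be as in Proposition \ref{prp:NS}. The quantile functions \(\bar X^N\) converge to \(\bar X\) in \(L^2\). For continuous \(\varphi\), the convergence of \(f^N_0\) gives \(\ip{\varphi(\bar X^N)}{\bar V^N}\to\ip{\varphi(\bar X)}{\bar V}\). The gap bound makes \(\bar X\) strictly increasing, so the functions \(\varphi(\bar X)\) are dense in \(L^2(0,1)\). Hence \(\bar V^N\to\bar V\) weakly.

The primitives of \(\bar X^N+t\bar V^N\) therefore converge uniformly, and so do their convex minorants. The derivatives of the minorants converge almost everywhere and boundedly. Thus \(\hat X^N_t\to X_t\) in \(L^2\). This convergence is uniform on \([0,T]\), since all these curves are \(L\)-Lipschitz.

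By \eqref{eq:close}, \(X^N\to X\) in \(C([0,T];L^2)\), and so \(V^N\to\dot X\) weakly in \(L^2(0,T;L^2)\). By \eqref{eq:close} and \eqref{eq:NSaction}, the norms converge as well. Hence \(V^N\to\dot X=u\circ X\) strongly, which proves \eqref{eq:conv}.
\end{proof}

\begin{rem}[Sharpness of the tail condition]\label{rem:sharp}
Keep the assumptions on the data, but let \(\kappa\) be fixed and \(\phi(r)\ge cr^{-2}\) for large \(r\). Then no weak limit of \(\rho^N_t\) has an atom. Theorem \ref{thm:euler} therefore fails as soon as the sticky solution concentrates mass.

Indeed, \eqref{eq:finpot} decreases from the value \(0\), so \(\sum_{i<j}B=O(N^2)\) at time \(Nt\). Suppose a limit has an atom. Then there is \(c'>0\) such that, for every \(\eps>0\) and along a subsequence, at least \(c'N^2\) pairs have initial distance at least \(c'N\) and current distance at most \(\eps N\). For small \(\eps\), each of these pairs contributes at least
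\[
\int_{\eps N}^{c'N}(z-\eps N)\,cz^{-2}\dee z\ge c\big(\log(c'/\eps)-1\big).
\]
Letting \(\eps\to0\) gives a contradiction.
\end{rem}

\section{Coarsening for random data}\label{s:random}
We now consider the infinite system of Section \ref{s:stat}, with \(\kappa>0\) fixed and absorbed into \(\phi\). We assume that
\begin{itemize}
\item the gaps \(g_i\in[g_-,g_+]\) are ergodic, with mean \(\ell=1\);
\item the velocities \(\bar v_i\) are independent and centered, with variance \(\sigma^2>0\) and finite moments of all orders.
\end{itemize}
The gaps need not be independent of the velocities.

\subsection{Auxiliary estimates}
The limit law below is the classical cube-root limit of isotonic regression \cite{Bru,KP}. We include its proof together with the moment bounds that we need.

\begin{lem}\label{lem:random}
Let \(T\ge1\) and \(n=T^{2/3}\). For \(0<t\le T\) and \(2\le p<\infty\),
\begin{equation}\label{eq:moments}
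\|\xi(t)\|_p\le C_p,\qquad\|\Xi(t)\|_p\le C_p\sqrt n,\qquad\|S(t)\|_p\le C_pn .
\end{equation}
As \(t\to\infty\), the variable \(t^{-2/3}S(t)\) converges in law to \((2\sigma)^{2/3}\zeta\), and
\begin{equation}\label{eq:AS}
\cA_S(t)\sim2c_*t^{1/3},\qquad c_*\coloneqq(2\sigma)^{4/3}\,\E\zeta^2 .
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from \(|\xi|\le2v^*\). Let \(R\) be the size of the cluster of \(0\). On this cluster, \(\Xi_k\le2G_R\). If \(R\ge2\), then \eqref{eq:Xi} at its midpoint gives \(g_-R^2/9\le2TG_R\). Since \(n^2/T=\sqrt n\), we deduce from \eqref{eq:MZ} that, for every \(p\) and every integer \(k\ge0\),
\[
\P\big(2^kn<R\le2^{k+1}n\big)\le\P\big(G_{2^{k+1}n}\ge c\,4^k\sqrt n\big)\le C_p2^{-kp}.
\]
Summing over these events with H\"older's inequality gives \(\|G_R\|_p\le C_p\sqrt n\), and hence the second bound.

In \eqref{eq:maxmin}, take \(b=\lceil n\rceil\) for an upper bound and \(a=-\lceil n\rceil\) for a lower bound. This gives
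\[
|S(t)|\le g_+\lceil n\rceil+TG^*,\qquad G^*\coloneqq\sup_{m\ge n}G_m/m .
\]
A dyadic decomposition and \eqref{eq:MZ} yield \(\|G^*\|_p\le C_p/\sqrt n\), and the third bound follows.

Now take \(t=T\) and \(z\in\R\). We have \(S(t)<nz\) if and only if the smallest minimizer \(k\) of \(A_t(k)-nzk\) is positive. At this minimizer, \(A_t(k)-nzk\le0\). If \(|k|\ge n\), it follows that \(g_-(|k|-1)/2\le n|z|+TG^*\). Hence \(k/n\) is tight. By the ergodic theorem and Donsker's theorem,
\[
n^{-2}\big(A_t(\lfloor nm\rfloor)-nz\lfloor nm\rfloor\big)\longrightarrow\tfrac12m^2+\sigma\mathsf b(m)-zm
\]
in law, locally uniformly in \(m\). By Brownian scaling, the minimizer of the limit has the law of \(z+(2\sigma)^{2/3}\zeta\). The argmin theorem and the symmetry of \(\zeta\) give the limit law of \(S(t)/n\).

Together with \eqref{eq:moments}, this implies \(\|S(t)\|^2\sim c_*t^{4/3}\). Integrating by parts in \eqref{eq:Saction}, we find
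\[
\cA_S(t)=\frac{\|S(t)\|^2}{2t}+\int_0^t\frac{\|S(r)\|^2}{2r^2}\dee r\sim2c_*t^{1/3}. \qedhere
\]
\end{proof}

\subsection{Coarsening from the sticky gas}

\begin{thm}\label{thm:coarse}
Suppose that \(\phi(r)=o(r^{-5/2})\) as \(r\to\infty\). Then, as \(t\to\infty\):
\begin{enumerate}[label={\upshape(\alph*)}]
\item \(\E|x_i(t)-s_i(t)|^2=o(t^{4/3})\), uniformly in \(i\).
\item \(t^{-2/3}x_0(t)\) converges in law to \((2\sigma)^{2/3}\zeta\).
\item \(\E\,v_0(t)^2\sim\frac23(2\sigma)^{4/3}\,\E\zeta^2\;t^{-2/3}\). The constant is approximately \(0.443\,\sigma^{4/3}\).
\end{enumerate}
\end{thm}

\begin{proof}
Fix \(\eta\in(0,1)\), let \(T\) be large, and put \(n=T^{2/3}\) and \(a=3c_*\sqrt n\). We verify the conditions of Proposition \ref{prp:compare}. Condition (i) follows from \eqref{eq:AS}. By \eqref{eq:moments} and Lemma \ref{lem:recovery} with \(\alpha=3/2\),
\[
\cW((1-\eta)S(t))\le\Lambda_\eta(Cn)=o(\sqrt n),
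\]
which gives (ii).

For (iii), apply Lemma \ref{lem:constraint} with \(K=\lceil n^{1/3}\rceil\) and \(M=n^{1/12}\). Then \(H\ge\lambda n^{2/3}/2\). By \eqref{eq:moments} and Markov's inequality, both tail norms decay faster than any power of \(n\), uniformly for \(t\le T\). Their prefactor is \(O(T)\), since \(\|Y(t)\|\le\sigma T\). The remaining error is \(8MK=O(n^{5/12})=o(a)\). So (iii) holds for large \(T\).

As \(\eta\) is arbitrary, Proposition \ref{prp:compare} gives
\[
\|Y(T)-S(T)\|^2=o(T^{4/3}),\qquad \cA(T)\sim2c_*T^{1/3}.
\]
The first relation is (a), by stationarity. With Lemma \ref{lem:random} it also gives (b). Since \(\|V\|\) is nonincreasing, for \(0<\delta<1\) we have
\[
\frac{\cA((1+\delta)t)-\cA(t)}{\delta t}\le\|V(t)\|^2\le\frac{\cA(t)-\cA((1-\delta)t)}{\delta t}.
\]
Letting \(t\to\infty\) and then \(\delta\to0\) proves (c).
\end{proof}

\subsection{Tails and the end of the sticky regime}
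For longer tails, distant agents damp the velocity fluctuations before these can form large clusters.

\begin{thm}\label{thm:tails}
Suppose that \(\bar x_i=i\), and that \(\phi(r)\sim\mu r^{-1-\alpha}\) as \(r\to\infty\), where \(\mu>0\) and \(1<\alpha<3/2\). Put \(c_\alpha=\int_\R(1-\cos z)|z|^{-1-\alpha}\dee z\). Then
\begin{equation}\label{eq:linear}
\E\,v_0(t)^2\sim\frac{\sigma^2}{\pi}\,\Gamma\Big(1+\frac1\alpha\Big)\,(2\mu c_\alpha t)^{-1/\alpha}.
\end{equation}
Moreover, \(\|x_0(t)\|^2\) is of order \(t^{2-1/\alpha}\), and \(x_0(t)/\|x_0(t)\|\) converges in law to a standard Gaussian.
\end{thm}

\begin{proof}
\emph{Step 1: A linear flow.} Let \(c_j=\mu|j|^{-1-\alpha}\), and define
\[
\cL Z=\sum_{j\ne0}c_j(Z_0-Z_j),\qquad Q(Z)=\tfrac12\ip{\cL Z}{Z}=\tfrac12\sum_{j\ge1}c_j\E(Z_j-Z_0)^2 .
\]
Let \(Z(t)\) solve \(\dot Z=\bar v-\cL Z\) with \(Z(0)=0\). The closed span of the \(\bar v_j\) is isometric to \(L^2((-\pi,\pi),\sigma^2\dee\theta/2\pi)\). On this space, \(\cL\) is multiplication by
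\[
\omega(\theta)=\sum_{j\neq0}c_j(1-\cos j\theta).
\]
This symbol is comparable to \(|\theta|^\alpha\), and it is asymptotic to \(\mu c_\alpha|\theta|^\alpha\) at \(0\). The variables \(\dot Z(t)\) and \(Z(t)\) correspond to \(e^{-t\omega}\) and \((1-e^{-t\omega})/\omega\).

Consequently, \(\|\dot Z(t)\|^2\) has the asymptotics \eqref{eq:linear}, and \(\|Z(t)\|^2\) is of order \(t^{2-1/\alpha}\). Let \(T\) be large and put \(a=T^{1-1/\alpha}\). For \(t\le T\),
\[
\cA_Z(t)\coloneqq\int_0^t\|\dot Z\|^2\dee r=\ip{\bar v}{Z}-Q(Z)\le Ca,\qquad Q(Z)\le Ca,\qquad \|\dot Z\|^2\le Ca/t .
\]
Put \(d_j=Z_j-Z_0\). Since \(1<2\alpha<3\), \eqref{eq:MZ} gives, uniformly in time,
\begin{equation}\label{eq:dj}
\|d_j\|_p^2\le C_p\int_{-\pi}^\pi\frac{\min\{1,j^2\theta^2\}}{|\theta|^{2\alpha}}\dee\theta\le C_p\,j^{2\alpha-1}.
\end{equation}

\emph{Step 2: Comparison of the functionals.} Fix \(\eps\in(0,\frac12)\). We claim that for large \(T\) and all \(t\le T\),
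\begin{equation}\label{eq:claim}
\cW(Z)\le Q(Z)+C\eps a,\qquad \ip{\cL Z}{Y}\le\cW(Y)+Q(Z)+C\eps a,
\end{equation}
with \(C\) independent of \(\eps\). Choose \(\delta>0\) with \(5\delta<1-1/\alpha\), and let \(J=\lceil T^\delta\rceil\), so that \(J^5=o(a)\). There is \(\eta=\eta(\eps)\in(0,1)\) such that, for large \(T\), the convex function \(b_j(y)=B(j+y,j)\) satisfies
\begin{equation}\label{eq:bj}
(1-\eps)c_j\le b_j''(y)\le(1+\eps)c_j\qquad\text{for } j>J \text{ and } |y|\le\eta j .
\end{equation}
Let \(\mathcal G_j\) be the event \(|d_j|\le\eta j/4\). Since \(\alpha-\frac12<1\), \eqref{eq:dj} shows that \(\|d_j\one_{\mathcal G_j^c}\|\) decays faster than any power of \(j\).

For \(j>J\), we have \(b_j(d_j)\le\frac12(1+\eps)c_jd_j^2\) on \(\mathcal G_j\). In all other cases we use \(b_j(d_j)\le\|\phi\|_{L^1}|d_j|\). This gives
\[
\cW(Z)\le(1+\eps)Q(Z)+O(J^2),
\]
which proves the first claim.

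For the second, write \(\ip{\cL Z}{Y}=\sum_{j\ge1}c_j\E[d_jy_j]\), where \(y_j=Y_j-Y_0\) and \(\|y_j\|\le2\sigma T\). Let \(j>J\). On \(\mathcal G_j\), \eqref{eq:bj} shows that the concave function \(y\mapsto c_jd_jy-(1-\eps)b_j(y)\) attains its maximum in \(|y|\le\eta j\). Therefore
\[
c_jd_jy_j\le(1-\eps)\,b_j(y_j)+\frac{c_jd_j^2}{2(1-\eps)^2}\qquad\text{on }\mathcal G_j .
\]
By the Cauchy--Schwarz inequality, the events \(\mathcal G_j^c\) with \(j>J\) contribute \(O(1)\) in total.

For \(j\le J\), the events \(|d_j|>J^2\) also contribute \(O(1)\), by \eqref{eq:dj}. On their complements we use Lemma \ref{lem:incr} with \(K=J^3\). It bounds the remaining contribution by
\[
CJ^2\big(J^3+I(Y)/J^3\big)\le CJ^5+\eps\cW(Y)
\]
for large \(T\), where we used \eqref{eq:I}. Altogether,
\[
\ip{\cL Z}{Y}\le\cW(Y)+(1-\eps)^{-2}Q(Z)+O(J^5).
\]
This proves the second claim.

\emph{Step 3: Comparison of the flows.} By convexity and \eqref{eq:claim},
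\[
\frac12\frac{\dee}{\dee t}\|Y-Z\|^2=\ip{\cL Z-F(Y)}{Y-Z}\le\ip{\cL Z}{Y}-2Q(Z)+\cW(Z)-\cW(Y)\le C\eps a .
\]
Hence \(\|Y-Z\|^2\le C\eps at\). Inserting \(\bar v=\dot Z+\cL Z\) in \eqref{eq:action} and using \eqref{eq:claim} again, we get
\[
\cA\le\cA_Z+\ip{\dot Z}{Y-Z}+C\eps a\le\cA_Z+C\sqrt\eps\,a .
\]
In particular, \(\|V\|^2\le Ca/t\). Then \eqref{eq:basic} and \eqref{eq:claim} give \(\cA\ge\cA_Z-C\sqrt\eps\,a\).

As \(\eps\) is arbitrary, \(\cA(T)\sim\cA_Z(T)\) and \(\|Y(T)-Z(T)\|=o(\|Z(T)\|)\). The monotonicity argument in the proof of Theorem \ref{thm:coarse} now yields \eqref{eq:linear}.

Finally, \(Z(T)\) is a linear combination of the \(\bar v_j\) whose coefficients are bounded by
\[
\frac1{2\pi}\int_{-\pi}^\pi\frac{1-e^{-T\omega}}{\omega}\dee\theta=O(T^{1-1/\alpha})=o(\|Z(T)\|).
\]
Lindeberg's theorem shows that \(Z(T)/\|Z(T)\|\) is asymptotically standard Gaussian. The same then holds for \(x_0(T)=Y(T)\).
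\end{proof}

\end{document}
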